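\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}
\usepackage[margin=1.2in]{geometry}

\title{Maximum $\mathcal H$-free subgraphs and unavoidable traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hh}{\mathcal H}
\newcommand{\St}{\mathsf S}
\newcommand{\Co}{\overline{\mathsf S}}
\newcommand{\Ch}{\mathsf C}
\DeclareMathOperator{\Venn}{Venn}
\DeclareMathOperator{\err}{err}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
For a family of hypergraphs $\Hh$, let $f(m,\Hh)$ be the largest integer such that every hypergraph with $m$ edges has an $\Hh$-free subgraph of that size. Mubayi and Mukherjee asked for a general theory of when this function is bounded. We give such a theory for all families defined by identities among unions, intersections and differences, a class that includes the problems of Erd\H os--Koml\'os and Erd\H os--Shelah. For these families $f(m,\Hh)$ is either bounded or at least $(\log m)^{1-o(1)}$. If the members of $\Hh$ have boundedly many edges, it is either bounded or at least $2^{c\sqrt{\log m}}$. Both exponents are best possible. The first jump comes from a nearly optimal form of the Balogh--Bollob\'as theorem on unavoidable traces: any $2^{O(t\log t\log\log t)}$ distinct sets include $t$ whose traces form a star, a co-star or a chain. This improves the bound $2^{O(t^2)}$ of Anstee and Lu.
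\end{abstract}


\section{Introduction}

A hypergraph $F$ is a collection of distinct subsets, called edges, of a finite vertex set $V(F)$. Its size $|F|$ is the number of edges, and a subgraph is a subcollection. Given a family $\Hh$ of nonempty hypergraphs, we call $F$ \emph{$\Hh$-free} if none of its subgraphs is a copy of a member of $\Hh$. Let
\[
f(m,\Hh):=\min_{|F|=m}\ \max\{|G|:\ G\subseteq F \mbox{ is $\Hh$-free}\}.
\]
Logarithms are to base $2$.

The study of this function goes back to Erd\H os and Koml\'os \cite{EK}, who took $\Hh$ to consist of all triples of distinct sets with $A_1\cup A_2=A_3$. Fox, Lee and Sudakov \cite{FLS} showed that in this case $f(m,\Hh)=\lfloor\sqrt{4m+1}\rfloor-1$, and they found the order of magnitude for the identity $A_1\cup\cdots\cup A_a=A_{a+1}$. Erd\H os and Shelah \cite{ES} proposed the pair of identities $A_1\cup A_2=A_3$, $A_1\cap A_2=A_4$. Bar\'at, F\"uredi, Kantor, Kim and Patk\'os \cite{BFKKP} proved that here $f(m,\Hh)=\Theta(m^{2/3})$, and gave polynomial bounds for Boolean algebras of every dimension.

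Mubayi and Mukherjee \cite{MM} began a general theory by asking which sequences of families $\Hh_m$ have bounded $f(m,\Hh_m)$. Among other results, they settled the case of a fixed finite family, and gave partial answers when each $\Hh_m$ is a single hypergraph. The classical families above are infinite, and each of them is defined by identities between set expressions. We treat all families of this kind at once.
\begin{equation}
\label{eqn:main}
\begin{array}{c}
\mbox{If $\Hh$ is defined by identities, when is $f(m,\Hh)$ bounded,}\\
\mbox{and how slowly can it grow when it is not?}
\end{array}
\end{equation}

The first half of (\ref{eqn:main}) reduces to a theorem of Balogh and Bollob\'as \cite{BB}, as we explain below. Our contribution is the second half. The classical examples suggest that an unbounded $f(m,\Hh)$ should grow polynomially, at least when the identities involve a fixed number of sets. This is false, and the slowest growth in that case is $2^{(\log m)^{1/2+o(1)}}$. Subsection 2.1 contains our results on $f(m,\Hh)$, and Subsection 2.2 contains the two Ramsey-type theorems from which they follow.


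\section{Our Results}

\subsection{Equational Families}

The \emph{Venn diagram} of a list of sets is the collection of its nonempty regions,
\[
\Venn(A_1,\ldots,A_k):=\big\{\{i:\ x\in A_i\}:\ x\in A_1\cup\cdots\cup A_k\big\}.
\]
An identity between two expressions built from $A_1,\ldots,A_k$ with $\cup$, $\cap$ and $\setminus$ says exactly that certain regions are empty. This leads to the following definition.

\begin{defn}[Equational family]
A family $\Hh$ is \emph{equational} if the following holds. Whenever $\{A_1,\ldots,A_k\}$ is a $k$-edge member of $\Hh$, and $B_1,\ldots,B_k$ are distinct sets with $\Venn(B_1,\ldots,B_k)\subseteq\Venn(A_1,\ldots,A_k)$, we have $\{B_1,\ldots,B_k\}\in\Hh$.
\end{defn}

Equivalently, there is a list of systems of identities, possibly infinite, and $\Hh$ consists of the hypergraphs whose edges can be ordered so as to satisfy one of these systems. Three hypergraphs play a special role.

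\begin{defn}[Star, co-star and chain]
For $t\ge1$, let
\[
\St_t=\big\{\{i\}:\ i\in[t]\big\},\qquad
\Co_t=\big\{[t+1]\setminus\{i\}:\ i\in[t]\big\},\qquad
\Ch_t=\big\{[i]:\ i\in[t]\big\}.
\]
Let $\kappa(\Hh)$ be the least $t$ for which $\Hh$ contains $\St_t$, $\Co_t$ or $\Ch_t$, and let $\kappa(\Hh)=\infty$ if there is no such $t$.
\end{defn}

\begin{thm}
\label{thm:general}
There are absolute constants $c>0$ and $m_0$ such that for every equational family $\Hh$ and every $m\ge m_0$,
\[
\min\left\{\kappa(\Hh)-1,\ \frac{c\log m}{\log\log m\cdot\log\log\log m}\right\}\le f(m,\Hh)\le\kappa(\Hh)-1.
\]
\end{thm}

The constants do not depend on $\Hh$, so this answers the question of Mubayi and Mukherjee for all sequences of equational families: $f(m,\Hh_m)$ is bounded if and only if $\kappa(\Hh_m)$ is bounded for large $m$. The jump is much larger when the identities involve boundedly many sets.

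\begin{thm}
\label{thm:bounded}
For every $k\ge1$ there is a constant $c_k>0$ with the following property. If $\Hh$ is an equational family whose members have at most $k$ edges, and $\kappa(\Hh)=\infty$, then for all large $m$,
\[
f(m,\Hh)\ge 2^{c_k\sqrt{\log m}}.
\]
\end{thm}

Neither jump can be improved by much.

\begin{thm}
\label{thm:sharp}
\begin{enumerate}
\item[(a)] There is an equational family $\Hh$ with $\kappa(\Hh)=\infty$ and $f(m,\Hh)\le\lceil\log m\rceil$ for all $m\ge2$.
\item[(b)] Let $\Hh$ be the family of hypergraphs with five edges that satisfy
\begin{equation}
\label{eqn:five}
A_1\triangle A_2\subseteq A_5\setminus A_3\qquad\mbox{and}\qquad A_3\triangle A_4\subseteq A_5\setminus A_1.
\end{equation}
Then $\Hh$ is equational, $\kappa(\Hh)=\infty$, and $f(m,\Hh)\le 2^{O(\sqrt{\log m\log\log m})}$.
\end{enumerate}
\end{thm}

In particular, the system (\ref{eqn:five}) has $f(m,\Hh)=2^{(\log m)^{1/2+o(1)}}$, which is larger than every power of $\log m$ and smaller than every power of $m$.

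\subsection{Unavoidable Traces}

Let $h(F)$ be the largest $t$ such that some $t$ edges of $F$, suitably ordered, have a Venn diagram containing that of $\St_t$, $\Co_t$ or $\Ch_t$. In other words, the traces of these edges on some set of vertices form a star, a co-star or a chain. Each of the three diagrams has at least $t$ regions, so $h(F)\le|V(F)|$.

Balogh and Bollob\'as \cite{BB} proved that $h(F)\ge t$ once $|F|$ exceeds a doubly exponential function of $t$. A qualitative statement of this kind for matrices appears earlier in the work of Ding, Oporowski, Oxley and Vertigan \cite{DOOV}. Anstee and Lu \cite{AL} reduced the bound to $2^{O(t^2)}$, which is the best previous bound that we know of. (The co-star in these papers has no vertex common to all edges, which changes $t$ by at most one.) The power set of $[t-1]$ shows that more than $2^{t-1}$ edges are needed.

Recall that $X\subseteq V(F)$ is \emph{shattered} if every subset of $X$ has the form $A\cap X$ with $A\in F$. The \emph{VC-dimension} of $F$ is the largest size of a shattered set.

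\begin{thm}
\label{thm:vc}
There is an absolute constant $C$ such that for all $t\ge4$, every hypergraph $F$ of VC-dimension at most $v$ with $|F|\ge t^{C(v+1)\log\log t}$ has $h(F)\ge t$.
\end{thm}

A shattered set of size $t$ yields the star $\St_t$, so we may always assume $v+1\le t$.

\begin{cor}
\label{cor:BB}
For $t\ge4$, every hypergraph $F$ with $|F|\ge 2^{Ct\log t\log\log t}$ has $h(F)\ge t$.
\end{cor}

For $1\le v\le\sqrt t$, the exponent in Theorem \ref{thm:vc} is optimal up to a factor $O(\log\log t)$. Indeed, the product of $v$ chains, each with $n$ sets on $n-1$ vertices, has VC-dimension $v$, has $n^v$ edges, and satisfies $h<vn$. For fixed $v$, Hons \cite{Hons} deduced a bound polynomial in $t$ from the Erd\H os--Hajnal theorem of Nguyen, Scott and Seymour \cite{NSS}. What matters for us is the linear dependence on $v$.

For Theorem \ref{thm:bounded} we only need stars and co-stars to appear on every $k$ edges of a subgraph. A hypergraph is \emph{$k$-cover-free} if no edge is contained in the union of $k$ others. It is \emph{dually $k$-cover-free} if no edge contains the intersection of $k$ others.

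\begin{thm}
\label{thm:coverfree}
For every $k\ge1$ there is a constant $\beta_k$ with the following property. Let $K>k$ and $t\ge2$ be integers, and let $|F|\ge 2^{\beta_k\log K\log t}$. Then $F$ has a $k$-cover-free subgraph of size $K$, or a dually $k$-cover-free subgraph of size $K$, or $h(F)\ge t$.
\end{thm}

In both theorems we repeatedly pass to a random subgraph on which any given vertex is likely to be constant, or nearly so. The resulting tree resembles the partition trees of computational geometry \cite{Mat}. Inside it we find a cograph-like pattern, as in the arguments of Erd\H os and Hajnal \cite{EH} and of Alon, Pach, Pinchasi, Radoi\v ci\'c and Sharir \cite{APPRS}. Haussler's packing lemma was used for Ramsey problems in this way by Fox, Pach and Suk \cite{FPS}. Our proofs add three ingredients. We choose the vertices of the trace at the leaves, after the tree has been built, and control them by a density increment. We use high precision only at a sparse set of depths. Finally, we show that the absence of cover-free subgraphs turns nearly constant vertices into constant ones.


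\section{Proofs of Theorems \ref{thm:general}, \ref{thm:bounded} and \ref{thm:sharp}}

Here we assume Corollary \ref{cor:BB} and Theorem \ref{thm:coverfree}. Any $j$ edges of $\St_t$, $\Co_t$ or $\Ch_t$ have the same Venn diagram as $\St_j$, $\Co_j$ or $\Ch_j$, respectively. Hence, for equational $\Hh$,
\begin{equation}
\label{eqn:free}
\mbox{if $h(F)\ge t$ and $t<\kappa(\Hh)$, then $F$ has an $\Hh$-free subgraph of size $t$.}
\end{equation}
To see this, take $t$ edges whose diagram contains that of $\St_t$, $\Co_t$ or $\Ch_t$. If $j$ of them formed a member of $\Hh$, then $\Hh$ would contain $\St_j$, $\Co_j$ or $\Ch_j$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\kappa=\kappa(\Hh)$. If $\kappa\le m$, then in one of $\St_m$, $\Co_m$ and $\Ch_m$, every $\kappa$ edges form a member of $\Hh$. This gives the upper bound, which is trivial for $\kappa>m$.

For the lower bound, let $t=\lceil c\log m/(\log\log m\cdot\log\log\log m)\rceil$. If $c$ is small and $m$ is large, then $t\ge4$ and $Ct\log t\log\log t\le\log m$. By Corollary \ref{cor:BB}, every $F$ with $m$ edges has $h(F)\ge t$. Now apply (\ref{eqn:free}) with $\min\{t,\kappa-1\}$ in place of $t$.
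\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $|F|=m$, and apply Theorem \ref{thm:coverfree} with $K=t=\lfloor 2^{\sqrt{(\log m)/\beta_k}}\rfloor$. If $h(F)\ge t$, we are done by (\ref{eqn:free}).

Otherwise we obtain a subgraph $G$ of size $K>k$. Consider any $j\le k$ of its edges. If $G$ is $k$-cover-free, then each of them has a vertex that lies in none of the other $j-1$, so their diagram contains that of $\St_j$. If $G$ is dually $k$-cover-free, then each of them misses a vertex that lies in all of the other $j-1$. The $j$ edges also have a common vertex, since their intersection is not contained in any further edge of $G$. So their diagram contains that of $\Co_j$. As $\kappa(\Hh)=\infty$, in both cases $G$ is $\Hh$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $\Hh$ consist of all hypergraphs $H$ with $h(H)<|H|$. This family is equational and $\kappa(\Hh)=\infty$. Let $F$ be any hypergraph with $m$ edges on $\lceil\log m\rceil$ vertices. A nonempty $\Hh$-free subgraph $G$ is not itself in $\Hh$, so $|G|=h(G)\le\lceil\log m\rceil$.

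\medskip
(b) The family is equational, since (\ref{eqn:five}) says that certain regions are empty. In $\St_5$, the set $A_1\triangle A_2$ is not contained in $A_5$. In $\Co_5$, it meets $A_3$. In a chain, $A_1\triangle A_2$ meets $A_3$ if $A_1\subsetneq A_3$, and $A_3\triangle A_4$ meets $A_1$ if $A_3\subsetneq A_1$. Thus $\kappa(\Hh)=\infty$.

For the upper bound we use a lexicographic power of a Ramsey graph. Let $b\ge3$. By a theorem of Erd\H os \cite{E47}, there is a graph $\Gamma$ on $[b]$ whose cliques and independent sets have at most $2\log b$ vertices. Take the vertex set $[b]^n\times\{0,1\}$, and define an edge $E_z$ for every string $z\in[b]^n$ as follows.
\begin{itemize}
\item $E_z$ contains $(z,1)$ but not $(z,0)$.
\item For $y\ne z$, let $i$ be the first position with $y_i\ne z_i$. Then $E_z$ contains both $(y,0)$ and $(y,1)$ if $y_iz_i\in\Gamma$, and contains neither of them otherwise.
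\end{itemize}
These $b^n$ edges are distinct, as only $E_z$ separates $(z,0)$ from $(z,1)$.

Suppose that $\{E_z:z\in Z\}$ is $\Hh$-free, and fix a string $w$ of length less than $n$. Call $p\in[b]$ \emph{heavy} if at least two strings of $Z$ begin with $wp$. We claim that there are no distinct heavy $p,q,r$ with $pr,qr\in\Gamma$ and $pq\notin\Gamma$. Otherwise, choose distinct edges $A_1,A_2$ whose strings lie in $Z$ and begin with $wp$. In the same way choose $A_3,A_4$ for $wq$ and $A_5$ for $wr$. If $(y,a)\in A_1\triangle A_2$, then $y$ must begin with $wp$, and therefore $(y,a)\in A_5\setminus A_3$. The second half of (\ref{eqn:five}) follows by symmetry, a contradiction.

So the heavy elements induce a disjoint union of cliques in $\Gamma$, and there are at most $s:=(2\log b)^2$ of them. Let $g(j)$ be the largest number of strings of $Z$ with a common prefix of length $n-j$. Then $g(0)\le1$ and $g(j)\le b+s\,g(j-1)$, whence $|Z|=g(n)\le 2bs^n$. Finally, put $b=\lceil 2^{\sqrt{\log m\log\log m}}\rceil$ and $n=\lceil\log m/\log b\rceil$, and keep any $m$ of the edges. Since $\log(2bs^n)=O(\sqrt{\log m\log\log m})$, the proof is complete.
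\end{proof}


\section{Proof of Theorem \ref{thm:vc}}

We begin with a lemma on trees, which will also be used for Theorem \ref{thm:coverfree}. A vertex \emph{splits} a hypergraph if it lies in some but not all of its edges. For a positive integer $i$, let $e(i)$ be the largest power of $2$ that divides $i$.

\begin{defn}[Prediction tree]
A \emph{prediction tree} of depth $T$ for $F$ is a finite rooted tree, with all leaves at depth $T$, together with the following data.
\begin{itemize}
\item Every internal node has a probability distribution on its children. A \emph{random descendant} of a node is obtained by descending according to these distributions.
\item For every node $u$ other than the root and every $x\in V(F)$, there is a \emph{prediction} $x(u)\in\{0,1,*\}$.
\item Every leaf $\ell$ has a nonempty subgraph $G_\ell\subseteq F$. We require that $x(\ell)=1$ if $x$ lies in every edge of $G_\ell$, that $x(\ell)=0$ if it lies in none, and that $x(\ell)=*$ if it splits $G_\ell$.
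\end{itemize}
\end{defn}

\begin{lemma}
\label{lem:tree}
Let $T$ be a power of $2$. Suppose that $F$ has a prediction tree of depth $T$ with the following properties, where $x$ denotes an arbitrary vertex.
\begin{enumerate}
\item[(P1)] A random child $c$ of any internal node has $x(c)=*$ with probability at most $2^{-10}$.
\item[(P2)] If $u$ has depth $i$, where $0<i<T$, and $x(u)\ne*$, then a random descendant $d$ of $u$ at depth $i+e(i)$ has $x(d)\ne x(u)$ with probability at most $2^{-60e(i)}$.
\item[(P3)] A random leaf $\ell$ has $|G_\ell|\ge2$ with probability at least $1/2$.
\end{enumerate}
Then $h(F)\ge 2^{T/6}-1$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:tree}.}
For each leaf $\ell$ with $|G_\ell|\ge2$, fix a vertex $x_\ell$ that splits $G_\ell$. All sets of leaves below consist of such leaves. For a node $u$ and a set of leaves $W$, let $\rho(u,W)$ be the probability that the random descent from $u$ ends in $W$.

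A \emph{pattern} on a finite index set assigns a value $a_{ij}\in\{0,1\}$ to each ordered pair of distinct indices. A pattern is \emph{decomposable} if it has a single index, or if its index set is the disjoint union of nonempty sets $I,J$ that carry decomposable patterns, with $a$ constant on $I\times J$ and constant on $J\times I$. Replacing each index of a decomposable pattern by a decomposable pattern again gives a decomposable pattern.

\begin{claim}
\label{clm:window}
Let $L$ be a power of $2$, and let $u$ be a node whose depth $s$ is a multiple of $L$, with $s+L\le T$. Let $\rho:=\rho(u,W)>0$. Then for some $w\le2^L$ there are descendants $d_1,\ldots,d_w$ of $u$ at depth $s+L$ (not necessarily distinct), sets $W_i\subseteq W$ of leaves below $d_i$, and a decomposable pattern $(a_{ij})$ on $[w]$, such that with $\rho_i:=\rho(d_i,W_i)$,
\begin{enumerate}
\item[(i)] $x_\ell(d_j)=a_{ij}$ whenever $\ell\in W_i$ and $j\ne i$;
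\item[(ii)] $\rho_i\ge 2^{1-6L}\rho$ for every $i$;
\item[(iii)] $\sum_{i=1}^w\rho_i^{1/12}\ge 2^{L/2}(2\rho)^{1/12}$.
\end{enumerate}
\end{claim}

\noindent{\it Proof of Claim \ref{clm:window}.}
We use induction on $L$. If some descendant $d$ of $u$ at depth $s+L$ has $\rho(d,W)\ge2^{1+6L}\rho$, take $w=1$, $d_1=d$, and let $W_1$ be the part of $W$ below $d$. So assume that
\begin{equation}
\label{eqn:nojump}
\rho(d,W)<2^{1+6L}\rho\qquad\mbox{for every descendant $d$ of $u$ at depth $s+L$.}
\end{equation}

\medskip
\noindent{\bf Case I: $L=1$.}
Let $\pi$ be the distribution on the children of $u$, and let $\sigma(c)=\pi(c)\rho(c,W)/\rho$. This is a probability distribution, and $\sigma\le2^7\pi$ by (\ref{eqn:nojump}). By (P1), for every vertex $x$ the children $c$ with $x(c)=*$ have $\sigma$-measure at most $1/8$. Choose $d_1,d_2$ independently according to $\sigma$, and let
\[
q(d_1,d_2)=\frac{\rho\big(d_1,\{\ell\in W:\ x_\ell(d_2)=*\}\big)}{\rho(d_1,W)}.
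\]
Its expectation is at most $1/8$, so it exceeds $1/2$ with probability at most $1/4$. Also, $\rho(d_1,W)<\rho/8$ with probability at most $1/8$. The same holds with $d_1$ and $d_2$ exchanged. Since $2(1/4+1/8)<1$, we can choose $d_1,d_2$ so that none of these four events occurs.

For one value $a_{12}\in\{0,1\}$, the set $W_1$ of leaves $\ell\in W$ below $d_1$ with $x_\ell(d_2)=a_{12}$ has $\rho_1\ge\rho/32$. Define $a_{21}$ and $W_2$ symmetrically. Then (i) and (ii) hold, and (iii) holds because $2(\rho/32)^{1/12}=2^{1/2}(2\rho)^{1/12}$.

\medskip
\noindent{\bf Case II: $L\ge2$.}
Apply the induction hypothesis to $u$, $W$ and $L/2$. We get nodes $c_1,\ldots,c_n$ at depth $s+L/2$, sets $U_1,\ldots,U_n$ and a pattern $(a_{ij})$, where $n\le2^{L/2}$ and $r_i:=\rho(c_i,U_i)\ge2^{1-3L}\rho$. We will apply the hypothesis again below each $c_i$. First we prune, so that the predictions $a_{ij}$ remain valid at depth $s+L$.

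Let $D_i$ be the set of descendants of $c_i$ at depth $s+L$. We regard $D_1,\ldots,D_n$ as disjoint, making copies if necessary. Let $\pi_i$ be the distribution of a random descendant of $c_i$ in $D_i$, and let $\sigma_i(d)=\pi_i(d)\rho(d,U_i)/r_i$. This is a probability distribution on $D_i$, and $\sigma_i\le2^{9L}\pi_i$ by (\ref{eqn:nojump}). For $i\ne j$, say that $d'\in D_j$ \emph{spoils} $d\in D_i$ if
\begin{equation}
\label{eqn:spoil}
\rho\big(d,\{\ell\in U_i:\ x_\ell(d')\ne a_{ij}\}\big)>2^{-7L}\rho.
\end{equation}
Every $\ell\in U_i$ has $x_\ell(c_j)=a_{ij}$, and $e(s+L/2)=L/2$. So by (P2) and (\ref{eqn:nojump}), for fixed $d$ the left side of (\ref{eqn:spoil}) has mean at most $2^{-30L}\cdot2^{1+6L}\rho$ when $d'$ is chosen according to $\pi_j$. Markov's inequality gives
\begin{equation}
\label{eqn:fewspoil}
\sigma_j\{d':\ d'\mbox{ spoils }d\}\le 2^{9L}\cdot2^{1-17L}\le2^{-7L}.
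\end{equation}
Call $d'\in D_j$ \emph{dangerous} if, for some $i\ne j$, the nodes of $D_i$ that it spoils have $\sigma_i$-measure more than $2^{-3L}$. By (\ref{eqn:fewspoil}) and Markov's inequality, the dangerous nodes of $D_j$ have $\sigma_j$-measure at most $n2^{-4L}\le2^{-3L}$.

We now treat $i=1,\ldots,n$ in turn, choosing at most $2^{L/2}$ nodes of $D_i$, none of them dangerous. At turn $i$, discard from $D_i$ the dangerous nodes, the nodes that spoil a previously chosen node, and the nodes that are spoiled by one. At most $2^L$ nodes were chosen previously, so the discarded nodes have $\sigma_i$-measure at most
\[
2^{-3L}+2^L\cdot2^{-7L}+2^L\cdot2^{-3L}<1/4.
\]
Let $U_i'$ consist of the leaves of $U_i$ below the remaining nodes, so that $\rho(c_i,U_i')\ge 3r_i/4$. Apply the induction hypothesis to $c_i$, $U_i'$ and $L/2$. It gives nodes $d_{ip}$, which we choose, together with sets $U_{ip}\subseteq U_i'$ and a decomposable pattern on the indices $p$. The numbers $r_{ip}:=\rho(d_{ip},U_{ip})$ satisfy
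\[
r_{ip}\ge 2^{-3L}\cdot\frac{3r_i}2\ge3\cdot2^{-6L}\rho
\qquad\mbox{and}\qquad
\sum_p r_{ip}^{1/12}\ge2^{L/4}\left(\frac{3r_i}{2}\right)^{1/12}.
\]
In particular $U_{ip}$ is nonempty, so $d_{ip}$ was not discarded.

At the end we have at most $2^L$ chosen nodes, and none of them spoils another. Let $W_{ip}$ be the set of $\ell\in U_{ip}$ such that $x_\ell(d_{jq})=a_{ij}$ for all $j\ne i$ and all $q$. Then
\[
\rho(d_{ip},W_{ip})\ge r_{ip}-2^L\cdot2^{-7L}\rho\ge\frac23\,r_{ip}\ge2^{1-6L}\rho,
\]
which is (ii). Property (i) holds for the pattern obtained by substituting the $n$ new patterns into $(a_{ij})$. Finally,
\[
\sum_{i,p}\rho(d_{ip},W_{ip})^{1/12}\ge2^{L/4}\sum_i r_i^{1/12}\ge2^{L/2}(2\rho)^{1/12},
\]
which is (iii).
\hfill$\blacksquare$

\medskip
We return to the proof of Lemma \ref{lem:tree}. Apply Claim \ref{clm:window} at the root, with $L=T$ and $W=\{\ell:|G_\ell|\ge2\}$. By (P3) we have $\rho\ge1/2$. The nodes $d_i$ are now leaves, so $W_i=\{d_i\}$ and $\rho_i=1$, and (iii) gives $w\ge2^{T/2}$. Write $x_i=x_{d_i}$ and $G_i=G_{d_i}$. Then $x_i$ splits $G_i$. For $j\ne i$, it lies in every edge of $G_j$ if $a_{ij}=1$, and in none if $a_{ij}=0$.

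Given a pattern, let $p_0$ and $p_1$ be the largest sizes of index sets on which it is identically $0$ and identically $1$, respectively. Let $p_2$ be the largest size of an index set that can be ordered so that $a_{ij}=1$ and $a_{ji}=0$ whenever $i<j$. A decomposable pattern on $w$ indices has $p_0p_1p_2\ge w$. This follows by induction: when $I$ and $J$ are joined, one of the three parameters is at least the sum of its values on $I$ and $J$, and each of the other two is at least the larger of its two values.

We therefore have $r\ge2^{T/6}$ indices of one of the three kinds, which we relabel $1,\ldots,r$. In the first and third cases choose $A_i\in G_i$ with $x_i\in A_i$. The traces of $A_1,\ldots,A_r$ on $\{x_1,\ldots,x_r\}$ then form $\St_r$ and $\Ch_r$, respectively. In the second case choose $A_i\in G_i$ with $x_i\notin A_i$. The traces of $A_1,\ldots,A_{r-1}$ then form $\Co_{r-1}$. Hence $h(F)\ge r-1$.
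\hfill$\blacksquare$

\medskip
To build the tree we use the packing lemma of Haussler \cite{Haus}.

\begin{lemma}[Haussler]
\label{lem:haussler}
Let $G$ have VC-dimension at most $v$, let $\nu$ be a probability measure on its vertices, and let $0<\varepsilon\le1$. If $\nu(A\triangle B)>\varepsilon$ for all distinct $A,B\in G$, then $|G|\le \mathrm e(v+1)(2\mathrm e/\varepsilon)^v$, where $\mathrm e=2.718\ldots$
\end{lemma}

The bound is at most $P(\varepsilon):=(11/\varepsilon)^{v+1}$. Taking a maximal subgraph whose edges are pairwise at distance more than $\varepsilon$, we obtain the following for every nonempty $G$ of VC-dimension at most $v$ and every $\nu$.
\begin{equation}
\label{eqn:balls}
\begin{array}{l}
\mbox{$G$ can be partitioned into at most $P(\varepsilon)$ parts, such that each part has}\\
\mbox{an edge $Z$ with $\nu(A\triangle Z)\le\varepsilon$ for all edges $A$ of that part.}
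\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vc}]
For nonempty $G\subseteq F$ and a vertex $x$, let $p_x(G)$ be the proportion of edges of $G$ that contain $x$, and let $\err_x(G)=\min\{p_x(G),1-p_x(G)\}$. By (\ref{eqn:balls}), for every probability measure $\nu$ on $V(F)$ there is a partition of $G$ into at most $P(\varepsilon)$ parts $G'$ with
\[
\sum_x\nu(x)\sum_{G'}\frac{|G'|}{|G|}\err_x(G')\le\varepsilon.
\]
By the minimax theorem, there is a random partition into at most $P(\varepsilon)$ parts for which the inner sum has expectation at most $\varepsilon$ for every $x$. Choose such a partition, and then choose a part $G'$ with probability $|G'|/|G|$. We call $G'$ a \emph{random $\varepsilon$-part} of $G$. For every vertex $x$, it satisfies
\begin{equation}
\label{eqn:part}
\mathbb E\,\err_x(G')\le\varepsilon,\qquad
\mathbb E\,p_x(G')=p_x(G),\qquad
\mathbb E\,\frac1{|G'|}\le\frac{P(\varepsilon)}{|G|}.
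\end{equation}

Let $T$ be the least power of $2$ with $T\ge6\log(t+1)$, and put $\delta_i=2^{-62e(i)}$. We construct a tree whose nodes are labelled by subgraphs of $F$, starting with $F$ at the root. For $1\le i<T$, a random child of a node at depth $i-1$ with label $G$ is labelled by a random $\delta_i^2$-part $G'$ of $G$. For $i=T$ we choose $G'$ in the same way, pick two independent uniformly random edges $A,A'\in G'$, and label the leaf by $\{A,A'\}$. This last step preserves the first two relations in (\ref{eqn:part}), because $\mathbb E\,\err_x(\{A,A'\})=p_x(G')(1-p_x(G'))\le\err_x(G')$.

For a node $u$ at depth $i\ge1$ with label $G$, set $x(u)=0$ if $p_x(G)\le\delta_i$, set $x(u)=1$ if $p_x(G)\ge1-\delta_i$, and set $x(u)=*$ otherwise. At a leaf $p_x\in\{0,1/2,1\}$, so this is a prediction tree.

By Markov's inequality, a random child at depth $i$ has prediction $*$ with probability at most $\delta_i$. This gives (P1). For (P2), let $u$ have depth $i$, and suppose by symmetry that $x(u)=0$. Let $d$ be a random descendant at depth $i'=i+e(i)$. The value of $p_x$ at $d$ has expectation at most $\delta_i$, so $x(d)=1$ with probability at most $2\delta_i$. Also $e(i')>e(i)$, so $x(d)=*$ with probability at most $\delta_{i'}\le\delta_i$. As $3\delta_i\le2^{-60e(i)}$, (P2) follows.

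By the third relation in (\ref{eqn:part}), we have $A=A'$ with probability at most $|F|^{-1}\prod_{i=1}^TP(\delta_i^2)$. Moreover,
\[
\log\prod_{i=1}^TP(\delta_i^2)\le128(v+1)\sum_{i=1}^Te(i)=128(v+1)\,T\left(1+\frac{\log T}2\right)=O\big((v+1)\log t\log\log t\big).
\]
So (P3) holds if $C$ is large enough, and Lemma \ref{lem:tree} gives $h(F)\ge2^{T/6}-1\ge t$.
\end{proof}


\section{Proof of Theorem \ref{thm:coverfree}}

Throughout this section, $F$ has no $k$-cover-free subgraph and no dually $k$-cover-free subgraph of size $K$. We put $\delta=K^{-k-1}$. Our aim is a prediction tree in which no prediction is ever wrong.

\begin{lemma}
\label{lem:cover}
Let $G\subseteq F$ be nonempty, and let $A_0,\ldots,A_k$ be independent uniformly random edges of $G$. Then each of the events
\[
A_0\subseteq A_1\cup\cdots\cup A_k\qquad\mbox{and}\qquad A_0\supseteq A_1\cap\cdots\cap A_k
\]
has probability at least $\delta$. Furthermore, $F$ has VC-dimension at most $v:=\lfloor 2^{k+1}(k+1)\ln K\rfloor$.
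\end{lemma}

\begin{proof}
Suppose that the first event has probability less than $\delta$. Sample $K$ independent uniformly random edges of $G$. By the union bound, with positive probability no sample is contained in the union of $k$ other samples. Since $K>k$, the samples are then distinct, and they form a $k$-cover-free subgraph of size $K$. This is a contradiction. The second event is handled in the same way.

If $n$ vertices are shattered, let $G$ consist of one edge for each of the $2^n$ traces. Each of these vertices lies in $A_0$ and in none of $A_1,\ldots,A_k$ with probability $2^{-k-1}$, independently of the others. So $\delta\le(1-2^{-k-1})^n$, which gives $n\le v$.
\end{proof}

Let $\varepsilon=2^{-11}/k$ and $Q=\delta^{-2}(11/\varepsilon)^{v+1}$. Note that $\log Q=O_k(\log K)$.

\begin{lemma}
\label{lem:cell}
For every nonempty $G\subseteq F$ there is a random subgraph $G'\subseteq G$ such that $|G'|\ge|G|/Q$ always holds, and every vertex splits $G'$ with probability at most $2^{-10}$.
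\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $V(F)$. By the minimax theorem, it suffices to find $G'\subseteq G$ with $|G'|\ge|G|/Q$ such that the vertices splitting $G'$ have $\nu$-measure at most $2^{-10}$.

By (\ref{eqn:balls}), there are $G_1\subseteq G$ and $Z\in G_1$ such that $|G_1|\ge(\varepsilon/11)^{v+1}|G|$ and $\nu(A\triangle Z)\le\varepsilon$ for all $A\in G_1$. By Lemma \ref{lem:cover} and averaging, there are $A_1,\ldots,A_k\in G_1$ for which
\[
G_2:=\{A\in G_1:\ A\subseteq A_1\cup\cdots\cup A_k\}
\]
has size at least $\delta|G_1|$. Likewise, there are $B_1,\ldots,B_k\in G_2$ for which
\[
G':=\{A\in G_2:\ A\supseteq B_1\cap\cdots\cap B_k\}
\]
has size at least $\delta|G_2|\ge|G|/Q$. A vertex that splits $G'$ lies in some $A_i$ and is missing from some $B_j$. It therefore belongs to $A_i\setminus Z$ or to $Z\setminus B_j$. These $2k$ sets have total measure at most $2k\varepsilon=2^{-10}$.
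\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coverfree}]
We must show that $h(F)\ge t$. Let $T$ be the least power of $2$ with $T\ge6\log(t+1)$. Build a tree of depth $T$ with root label $F$, in which a random child of a node with label $G$ is labelled by the random subgraph $G'$ of Lemma \ref{lem:cell}. At a node $u$ with label $G$, set $x(u)=1$ if $x$ lies in every edge of $G$, set $x(u)=0$ if it lies in none, and set $x(u)=*$ otherwise.

Property (P1) holds by Lemma \ref{lem:cell}. Labels only shrink as we descend, so the probability in (P2) is zero. Every leaf has at least $|F|/Q^T$ edges, and $\log Q^T=O_k(\log K\log t)$. So (P3) holds if $\beta_k$ is large enough. By Lemma \ref{lem:tree}, $h(F)\ge t$.
\end{proof}


\section{Further Problems}

Each of our two jumps leaves a gap of lower order. For Theorem \ref{thm:general}, closing the gap is equivalent to the following problem, as the proof of Theorem \ref{thm:sharp}(a) shows.

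\begin{prob}
Is $h(F)=\Omega(\log|F|)$ for every hypergraph $F$?
\end{prob}

Removing the factor $\log\log t$ from Theorem \ref{thm:vc} would not be enough for this. Our argument extracts a trace from a single vertex at each leaf, and so it does not use the fact that traces in different factors of a product can be combined.

The gap between Theorems \ref{thm:bounded} and \ref{thm:sharp}(b) has the same shape as the improvement of the Erd\H os--Hajnal bound by Buci\'c, Nguyen, Scott and Seymour \cite{BNSS}. We expect the construction to be closer to the truth.

\begin{prob}
Can the lower bound in Theorem \ref{thm:bounded} be raised to $2^{c_k\sqrt{\log m\log\log m}}$?
\end{prob}

Finally, the system (\ref{eqn:five}) shows that polynomial growth is a real restriction, and we have no criterion for it.

\begin{prob}
Which finite systems of identities have $f(m,\Hh)\ge m^{\Omega(1)}$? Does this hold for every system in at most four sets with $\kappa(\Hh)=\infty$?
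\end{prob}


\end{document}
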